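# Gaussian Approximation and Asymptotic Normality for Permutation Statistics of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by permutation tests based on distances, kernels and graphs, we study multi-indexed permutation statistics of any fixed order with arbitrary coefficients. Our analysis rests on $\mathcal U$-centering, which represents such a statistic as a polynomial in the permutation matrix with completely degenerate kernels. We prove an invariance principle on the symmetric group: the permutation matrix can be replaced by a matrix of independent Gaussian entries, with an error bounded by a Lindeberg ratio. We then give necessary and sufficient conditions for asymptotic normality when every row and column has negligible influence. They consist of a Lindeberg condition on the sections of the kernels and a condition on their operator norms. This extends the classical Lindeberg–Feller theory of linear permutation statistics to all orders. For the Mantel statistic, both the conditions and the approximating law are explicit in the two matrices.

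## 1. Introduction

Permutation distributions are a basic tool of nonparametric inference. Let $\pi$ be a uniform random permutation of $[n]=\{1,\dots,n\}$. Many test statistics have the form

$$T_n=\sum_{i_1,\dots,i_d=1}^n c_n\big(i_1,\dots,i_d;\pi(i_1),\dots,\pi(i_d)\big)\tag{1}$$

for a deterministic array $c_n$. We call (1) a statistic of order $d$. Order one covers linear rank statistics. Order two covers the statistic of Mantel (1967), graph-based two-sample statistics and the permuted distance covariance. One would like to know exactly when $T_n$ is asymptotically normal, and what approximates its law otherwise.

For $d=1$ the theory is classical. Following Hoeffding (1951), Motoo (1957) showed that a Lindeberg condition is sufficient. Hájek (1961) and Robinson (1972) proved converses under negligibility assumptions.

For $d=2$, sufficient conditions go back to Daniels (1944). They were weakened or quantified by Abe (1969), Barbour and Eagleson (1986), Pham et al. (1989), Zhao et al. (1997) and Barbour and Chen (2005). Recently, Liu et al. (2026) obtained optimal rates and moderate deviations under boundedness conditions that admit some degenerate statistics. Non-normal limits were obtained by Barbour and Eagleson (1986) and, for arrays generated by converging nonnegative definite kernels, by Shi et al. (2022). We know of no necessary and sufficient condition for general arrays of any order $d\ge2$. The difficulty is that the linear part need not dominate, so the problem does not reduce to $d=1$.

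In this paper we supply such a condition for every $d$, together with an approximation that also covers non-normal limits. The starting point is an idea of Zhang, Yao and Shao (2018), who studied conditional mean dependence for independent high-dimensional observations. They used the $\mathcal U$-centering of Székely and Rizzo (2014) to isolate a degenerate kernel. Following Hall (1984), they then derived normality from a spectral condition and moment conditions on that kernel. We $\mathcal U$-center the array in (1) in all of its indices. The resulting zero sums cancel, to the required order, the dependence among the entries of the permutation matrix. For product arrays of order two, our criterion is the sharp form of their conditions; see Remark 3.1.

There is a large related literature on invariance principles. For independent variables, see Mossel et al. (2010), and see de Jong (1990) for a fourth moment theorem. Chatterjee (2006) treated exchangeable vectors. Filmus et al. (2018), Filmus and Mossel (2019) and Braverman et al. (2021) treated slices and multislices, that is, random arrangements of a limited number of symbols. Athreya et al. (2026) characterized normality of monochromatic edge counts under independent two-colorings. A permutation differs from these models because it has $n$ symbols and each entry of its matrix is a rare event. Small influences therefore do not suffice, as the Poisson law of the number of fixed points shows.

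The representation we use is not new. It is essentially the canonical form of Filmus et al. (2020), and Zhang (2026) develops higher-order $\mathcal U$-centering for symmetric arrays. Our contribution is the limit theory.

Section 2 contains the two main theorems, and Section 3 applies them to the Mantel statistic. Section 4 lists the remaining questions. All proofs are in the technical appendix.

## 2. Permutation statistics of general order

### 2.1. The $\mathcal U$-centered representation

The elements of $\mathcal C=[n]^2$ are called *cells*, and a *line* is a row or a column of $\mathcal C$. A tuple of cells is *admissible* if no two of its entries lie on a common line. Let $\mu$ give mass $1/n$ to each cell. Let $\Pi$ be the permutation matrix, $\Pi_{(i,k)}=\mathbf 1\{\pi(i)=k\}$. Throughout, $d$ is fixed and $n\ge n_0(d)$.

**Definition 2.1.** A *$\mathcal U$-centered kernel of order $r$* is a symmetric function $h$ on $\mathcal C^r$ with two properties. It vanishes on inadmissible tuples. Its sum is zero when one argument runs over a line and the other arguments are fixed.

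For an $n\times n$ matrix $\xi$, put

$$F_h(\xi)=\sum_{x\in\mathcal C^r}h(x)\,\xi_{x_1}\cdots\xi_{x_r},\qquad \|h\|^2=\int |h|^2\,d\mu^r .$$

For $x\in\mathcal C^j$, the *section* $h_x=h(x,\cdot)$ is a $\mathcal U$-centered kernel of order $r-j$. When $j=r$, we set $\|h_x\|=|h(x)|$.

**Proposition 2.1.** *Every statistic (1) has a unique representation $T_n-\mathbb ET_n=\sum_{r=1}^dF_{h_r}(\Pi)$ with $h_r$ $\mathcal U$-centered of order $r$. The terms are orthogonal, and $\mathbb E|F_{h_r}(\Pi)|^2=(1+O(n^{-1}))\,r!\,\|h_r\|^2$ uniformly in $h_r$.*

The proposition applies coordinatewise to vectors of statistics. In the two theorems below, $F=\sum_{r=1}^dF_{h_r}$ is normalized so that $\mathbb E|F(\Pi)|^2=1$.

### 2.2. The invariance principle

Let $G$ be an $n\times n$ matrix of independent $N(0,1/n)$ entries. With $\Phi(u)=\min(u^2,u^3)$, define the Lindeberg ratio

$$\Lambda=\sum_{r=1}^d\sum_{j=1}^r\int\Phi(\|h_{r,x}\|)\,\mu^j(dx).$$

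**Theorem 2.1.** *Let the kernels take values in $\mathbb R^q$. Suppose $\varphi\in C^3(\mathbb R^q)$ has its first three derivatives bounded by one in operator norm. Then*

$$|\mathbb E\varphi(F(\Pi))-\mathbb E\varphi(F(G))|\le C_d\,\Lambda ,$$

*where $C_d$ depends only on $d$. If $q=1$, the Kolmogorov distance between $F(\Pi)$ and $F(G)$ is at most $C_d\Lambda^{1/(3d+1)}$.*

No boundedness, sparsity, nondegeneracy or convergence of the arrays is assumed. Since $\Phi(u)\le\varepsilon u^2+u^2\mathbf 1\{u>\varepsilon\}$, we have $\Lambda\to0$ under the Lindeberg condition

$$\int\|h_{r,x}\|^2\,\mathbf 1\{\|h_{r,x}\|>\varepsilon\}\,\mu^j(dx)\to0\qquad\text{for all }\varepsilon>0,\ 1\le j\le r\le d.\tag{L}$$

### 2.3. Necessary and sufficient conditions for normality

Now let $q=1$. For $1\le j<r$, let $\|h_r\|_{(j)}$ be the largest singular value of the matrix $(n^{-r/2}h_r(x,y))_{x\in\mathcal C^j,\,y\in\mathcal C^{r-j}}$. Consider the spectral condition

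$$\|h_r\|_{(j)}\to0\qquad\text{for all }1\le j<r\le d.\tag{S}$$

The maximal influence of a line $\ell$ is

$$\rho=\max_{\ell}\sum_{r=1}^d\int_{\ell}\|h_{r,x}\|^2\,\mu(dx).$$

**Theorem 2.2.** *The following statements are equivalent:*

*(i) $F(\Pi)\to^dN(0,1)$ and $\rho\to0$;*

*(ii) Conditions (L) and (S) hold.*

**Remark 2.1.** The requirement $\rho\to0$ plays the role of Feller's negligibility condition and cannot be dropped. If $c_1,\dots,c_n$ are normal scores, then $c_{\pi(1)}$ is asymptotically normal although (L) fails.

**Remark 2.2.** The necessity part assumes no moments beyond the variance. The conditions concern each order separately, so non-normal components of different orders cannot cancel. For $d=1$, (S) is void and (L) is the classical condition.

## 3. The Mantel statistic

Let $A=(a_{ij})$ and $B=(b_{kl})$ be symmetric with zero diagonals. Let $M_n=\sum_{i\ne j}a_{ij}b_{\pi(i)\pi(j)}$ and $s^2=\operatorname{var}(M_n)>0$. For $i\neq j$, write

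$$a_{ij}=\bar a+\alpha_i+\alpha_j+\widetilde a_{ij},\qquad \alpha_i=\frac1{n-2}\Big(\sum_ja_{ij}-\frac1n\sum_{k,l}a_{kl}\Big),$$

where $\bar a$ is the off-diagonal mean. The $\mathcal U$-centered matrix $\widetilde A=(\widetilde a_{ij})$ has zero diagonal and zero row sums. Put $p_i=\sum_j\widetilde a_{ij}^2$, and define $\beta,\widetilde B,q_k$ from $B$ in the same way. Expanding the product gives

$$M_n-\mathbb EM_n=2(n-2)\sum_i\alpha_i\beta_{\pi(i)}+\sum_{i\ne j}\widetilde a_{ij}\widetilde b_{\pi(i)\pi(j)}.$$

The kernels of the standardized statistic are therefore

$$h_1(i,k)=\frac{2(n-2)\alpha_i\beta_k}{s},\qquad h_2((i,k),(j,l))=\frac{\widetilde a_{ij}\widetilde b_{kl}}{s}.$$

They satisfy

$$\|h_{2,(i,k)}\|^2=\frac{p_iq_k}{ns^2},\qquad\|h_2\|_{(1)}=\frac{\|\widetilde A\|_{op}\|\widetilde B\|_{op}}{ns}.\tag{2}$$

Let $(\lambda_a,u_a)$ and $(\kappa_b,v_b)$ be orthonormal eigensystems of $\widetilde A$ and $\widetilde B$. The variables $g_{ab}=\sqrt n\,u_a^TGv_b$ are independent standard normal. Since $\operatorname{tr}\widetilde A=0$,

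$$F(G)=\frac1s\sum_{a,b}\Big\{\frac{2(n-2)}{\sqrt n}(\alpha^Tu_a)(\beta^Tv_b)\,g_{ab}+\frac{\lambda_a\kappa_b}{n}(g_{ab}^2-1)\Big\}.\tag{3}$$

By Theorem 2.1, (3) approximates the standardized Mantel statistic under (L), whatever the relative sizes of its two parts. Theorem 2.2 and (2) decide when the limit is normal.

We spell this out when $A$ and $B$ are already $\mathcal U$-centered, as they are for the unbiased distance covariance. In that case Proposition 2.1 gives $n^2s^2\sim2\|\widetilde A\|_F^2\|\widetilde B\|_F^2$.

**Corollary 3.1.** *Let $\|\widetilde A\|_F=\|\widetilde B\|_F=1$ and $\max_ip_i+\max_kq_k\to0$. Then $(n/\sqrt2)\sum_{i\ne j}\widetilde a_{ij}\widetilde b_{\pi(i)\pi(j)}\to^dN(0,1)$ if and only if, for every $\varepsilon>0$,*

$$\sum_{i,k}p_iq_k\mathbf 1\{np_iq_k>\varepsilon\}\to0,\qquad \sum_{i,j,k,l}\widetilde a_{ij}^2\widetilde b_{kl}^2\mathbf 1\{n|\widetilde a_{ij}\widetilde b_{kl}|>\varepsilon\}\to0,\qquad \|\widetilde A\|_{op}\|\widetilde B\|_{op}\to0 .$$

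**Remark 3.1.** These conditions follow, respectively, from

$$n\sum p_i^2\sum q_k^2\to0,\qquad n^2\sum\widetilde a_{ij}^4\sum\widetilde b_{kl}^4\to0,\qquad\operatorname{tr}(\widetilde A^4)\operatorname{tr}(\widetilde B^4)\to0.$$

The three quantities are exactly the ratios in Condition (8) of Zhang, Yao and Shao (2018), for the kernel $\widetilde a_{ij}\widetilde b_{kl}$ and the uniform distribution on cells.

**Example 3.1.** Let $A$ and $B$ be adjacency matrices of regular graphs with degrees $1\le d_A,d_B\le n/2$. Then $M_n/2$ counts the common edges after a random relabeling. Here $\alpha=\beta=0$, and $\|\widetilde A\|_F^2\asymp nd_A$, $\|\widetilde B\|_F^2\asymp nd_B$.

After normalization, $p_i=q_k=1/n$ and $n|\widetilde a_{ij}\widetilde b_{kl}|\le C(d_Ad_B)^{-1/2}$. This order is attained on pairs of edges, which carry a fixed fraction of the sum of squares. Hence, in terms of the unnormalized matrices, the count is asymptotically normal if and only if

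$$d_Ad_B\to\infty\qquad\text{and}\qquad\|\widetilde A\|_{op}\|\widetilde B\|_{op}=o\big(n\sqrt{d_Ad_B}\big).$$

Since $\|\widetilde A\|_{op}\le d_A+1$, this holds for *every* pair of regular graphs with $d_Ad_B\to\infty$ and $d_Ad_B=o(n^2)$. That includes isomorphic graphs, for which the boundedness parameter of Liu et al. (2026) does not tend to zero. For arbitrary degrees, (3) holds with $\Lambda\le C\{n^{-1/2}+(d_Ad_B)^{-1/2}\}$.

## 4. Conclusion

We have shown that a permutation statistic of fixed order behaves like an explicit Gaussian polynomial under a Lindeberg condition. We have also characterized its asymptotic normality when no row or column is dominant.

Several questions remain. First, we do not identify the Poisson-type limits that arise when (L) fails. Second, the Kolmogorov exponent in Theorem 2.1 comes from smoothing and is not claimed to be optimal. Finally, we have not tracked the dependence on $d$, which would be needed for growing order.

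## Appendix A. Technical appendix

Constants $c,C>0$ depend only on $d$ unless stated otherwise, and $(n)_t=n(n-1)\cdots(n-t+1)$. In Sections A.1–A.4, kernels take values in a finite-dimensional Hilbert space. There $F=\sum_{r=0}^dF_{h_r}$ is not normalized, and $\sigma^2=\sum_{r\ge1}\|h_r\|^2$.

We use two standard facts (O'Donnell, 2014).

* **Hypercontractivity.** The $L^p$ norms, $1\le p<\infty$, of a polynomial of degree at most $d$ in independent Gaussian or Rademacher variables are comparable up to constants depending on $d$ and $p$. This also holds for Hilbert-valued polynomials.
* **Homogeneous parts.** Each homogeneous part of a polynomial of degree at most $d$ on $\{\pm1\}^N$ is a fixed linear combination of $d+1$ Markov noise operators applied to it. This follows by inverting a Vandermonde matrix.

### A.1. Proof of Proposition 2.1

Terms of (1) with repeated indices have lower order, so consider an array on admissible $r$-tuples. The zero-sum conditions say that it is orthogonal to all arrays that do not depend on one of the $2r$ indices. If an array does not depend on $i_r$, or on $k_r$, summing over the last cell of the permutation gives a statistic of order $r-1$. Orthogonal projection, symmetrization and induction on $r$ prove existence.

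For a $\mathcal U$-centered $h$ and any one of its $2r$ indices,

$$\text{the sum of $h$ over a set of values is minus its sum over the complement.}\tag{A.1}$$

Condition on $\Pi$ containing an admissible tuple $y$ of $s\le r$ cells, with row set $I$ and column set $K$. An admissible tuple can then lie in $\Pi$ only if each of its cells belongs to $y$ or to $I^c\times K^c$. If $t$ cells are of the second kind, its conditional probability is $1/(n-s)_t$. By (A.1), the sum over these $t$ cells may be taken over $I\times K$ instead.

If $s<r$, then $h$ vanishes on $(I\times K)^r$, so $\mathbb E[F_h(\Pi)\mid y\subset\Pi]=0$. This proves that the terms are centered and orthogonal. If $s=r$, we obtain

$$\big|\mathbb E[F_h(\Pi)\mid y\subset\Pi]-r!\,h(y)\big|\le \frac Cn\sum_{\tau}|h(y^\tau)|,$$

where $y^\tau$ runs over the rearrangements of the columns of $y$. Take the inner product with $h(y)/(n)_r$ and sum over $y$. This gives the variance formula, and uniqueness follows. ∎

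Let $Lf(\pi)=n^{-1}\sum_{i<i'}\{f(\pi\circ(i\,i'))-f(\pi)\}$ be the generator of the random transposition walk. It is self-adjoint.

**Lemma A.1.** *If $h$ is $\mathcal U$-centered of order $r$, then $LF_h=-rF_h+n^{-1}F_{h'}$ on permutation matrices, where $h'$ is $\mathcal U$-centered of order $r$ and $\|h'\|\le r^2\|h\|$.*

*Proof.* Transpositions act on the row indices $I=(i_1,\dots,i_r)$ of $h$. By (A.1), those exchanging $i_a$ with a row outside $I$ contribute $-(n-r+1)h$ to $nL$. The one exchanging $i_a$ and $i_b$ contributes $h^{ab}-h$, where $h^{ab}$ has these two row indices swapped. The total is $-rnh+h'$ with $h'=\sum_{a<b}(h+h^{ab})$. ∎

### A.2. Local estimates

For $x\in\mathcal C^t$, let $\partial_x$ be the mixed partial derivative in $\xi_{x_1},\dots,\xi_{x_t}$. Then $\partial_xF_h=(r)_tF_{h_x}$. For admissible $x$, the kernel $h_x$ vanishes on the lines through $x$ and is $\mathcal U$-centered on the remaining board. Proposition 2.1 on that board gives, for $t\le3$,

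$$\mathbb E\big[|\partial_xF(\Pi)|^2\mid x\subset\Pi\big]\le C\sum_{r\ge t}\|h_{r,x}\|^2.\tag{A.2}$$

Let $i,i',i''$ be independent uniform rows, independent of $\pi$, and let $R=\{i,i',i''\}$. Call $R\times\pi(R)$ the *window*. Let $\mathcal B$ be the set of matrices that agree with $\Pi$ outside the window and have entries in $[0,1]$ inside it.

Let $M_t$ be the maximum of $|\partial_xF(\xi)|$ over $\xi\in\mathcal B$ and over tuples $x$ of at least $t$ window cells. Then $M_4=0$. For a tuple $x$ of $t\ge0$ window cells,

$$|\partial_xF(\xi)-\partial_xF(\xi')|\le9M_{t+1}\qquad(\xi,\xi'\in\mathcal B).\tag{A.3}$$

Put $D(F)=\int\mathbb E\Phi(|\partial_xF(\Pi)|)\,\mu(dx)$. We often use $\Phi(u+v)\le8\Phi(u)+8\Phi(v)$.

**Lemma A.2.** *(a) For $t=1,2,3$, we have $\mathbb EM_t^2\le C\sigma^2n^{-t}$, also conditionally on any pattern of equalities among $i,i',i''$.*

*(b) $n\,\mathbb E\Phi(M_1)\le C\{D(F)+\sigma^2/n\}$.*

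*Proof.* Condition on the pattern. For each of the at most six permutations $\tau$ of $R$, the matrix $\Pi^\tau$ of $\pi\circ\tau$ lies in $\mathcal B$. It is uniform and independent of $(i,i',i'')$.

(a) Every admissible $t$-tuple of window cells lies in some $\Pi^\tau$. By (A.3), $M_t$ is at most $9M_{t+1}$ plus a bounded number of terms $|\partial_XF(\Pi^\tau)|$, where $X$ is a uniform $t$-tuple of distinct cells of $\Pi^\tau$. By (A.2), each term has second moment at most $C(n)_t^{-2}\sum_{x}\sum_r\|h_{r,x}\|^2\le C\sigma^2n^{-t}$. Downward induction on $t$ finishes the proof.

(b) If $|R|\ge2$, every window cell lies outside some $\Pi^\tau$. So $M_1$ is at most $9M_2$ plus a bounded number of terms $|\partial_XF(\Pi^\tau)|$, where $X$ is uniform on the $n(n-1)$ cells outside $\Pi^\tau$. Each term has $\Phi$-moment at most $2D(F)/n$. Moreover, $\mathbb E\Phi(M_2)\le C\sigma^2/n^2$. The event $|R|=1$ contributes at most $C\sigma^2/n^3$ by (a). ∎

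Below, $\Pi'$ is the matrix of $\pi\circ(i\,i')$. Thus $\Pi'=\Pi+e_x+e_y-e_u-e_v$, where $e_x$ is a matrix unit and

$$x=(i,\pi(i')),\qquad y=(i',\pi(i)),\qquad u=(i,\pi(i)),\qquad v=(i',\pi(i')).\tag{A.4}$$

The cell $x$ is uniform on $\mathcal C$ and independent of $\Pi$.

### A.3. A Rosenthal inequality

The next lemma is an analogue for $\Phi$ of the moment inequalities of Giné et al. (2000) and Filmus et al. (2020).

**Lemma A.3.** *If $h$ is $\mathcal U$-centered of order $r\le d$, then*

$$\mathbb E\Phi(|F_h(\Pi)|)\le C\Big\{\sum_{j=0}^r\int\Phi(\|h_z\|)\,\mu^j(dz)+\frac{\|h\|^2}n\Big\}.$$

*Consequently, $D(F)\le C(\Lambda+\sigma^2/n)$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $\psi(w)=w\min(1,|w|)$. Then $\langle w,\psi(w)\rangle=\Phi(|w|)$ and $|\psi(w)|^2\le\Phi(|w|)$. Also,

$$|\psi(w)-\psi(w')|\le2|w-w'|\min(1,|w|\vee|w'|).$$

Write $Y=F_h(\Pi)$ and $Y'=F_h(\Pi')$. Lemma A.1 and the exchangeability of $(\Pi,\Pi')$ give

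$$r\,\mathbb E\Phi(|Y|)=\frac n4\,\mathbb E\langle Y'-Y,\psi(Y')-\psi(Y)\rangle+\frac1n\mathbb E\langle F_{h'}(\Pi),\psi(Y)\rangle .$$

The last term is at most $\frac14\mathbb E\Phi(|Y|)+C\|h\|^2/n^2$. By (A.3),

$$|Y'-Y|\le|\partial_xF_h(\Pi)|+|\partial_yF_h(\Pi)|+|\partial_uF_h(\Pi')|+|\partial_vF_h(\Pi')|+CM_2 .$$

The first four terms have the same joint law with $|Y|\vee|Y'|$. Furthermore, $|Y'|\le|Y|+9M_1$. Put $\Gamma^2=\int|\partial_zF_h(\Pi)|^2\mu(dz)$, so that $\Gamma^2=n\mathbb E[|\partial_xF_h(\Pi)|^2\mid\Pi]$. Lemma A.2 now yields

$$\mathbb E\Phi(|Y|)\le C\big\{\mathbb E[\Gamma^2\min(1,|Y|)]+D(F_h)+\|h\|^2/n\big\}.$$

For $0<\theta<1$, separating the cases $\Gamma\le\theta|Y|$ and $\Gamma>\theta|Y|$ shows that

$$\Gamma^2\min(1,|Y|)\le\theta^2\Phi(|Y|)+\theta^{-1}\Phi(\Gamma).$$

Taking $\theta$ small, we get $\mathbb E\Phi(|Y|)\le C\{\mathbb E\Phi(\Gamma)+D(F_h)+\|h\|^2/n\}$.

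Now $\Gamma=r|F_g(\Pi)|$, where $g$ is $h$ regarded as an $L^2(\mu)$-valued kernel of order $r-1$, and $\|g_z\|=\|h_z\|$. The induction hypothesis bounds $\mathbb E\Phi(\Gamma)$ by the right side of the lemma. Applied to each $h_z$, $z\in\mathcal C$, and integrated, it bounds $D(F_h)$ using only the terms $j\ge1$. This proves both claims. ∎

### A.4. Proof of Theorem 2.1

We first prove an approximate integration by parts formula. The use of a second transposition follows Bolthausen (1984).

**Lemma A.4.** *Let $\Psi=\varphi\circ F$. Then*

$$\Big|\mathbb E\sum_{z\in\mathcal C}\Big\{\Pi_z\partial_z\Psi(\Pi)-\frac1n\partial_z^2\Psi(\Pi)\Big\}\Big|\le C\Big\{\Lambda+\frac{\sigma+\sigma^2}{\sqrt n}\Big\}.$$

*Proof.* By $\mathcal U$-centering and the chain rule,

$$\sum_{z\in\ell}\partial_z\Psi\equiv0\qquad\text{for every line }\ell.\tag{A.5}$$

For window cells $z,z'$, we have

$$\partial_z\partial_{z'}\Psi=\varphi''(F)[\partial_zF,\partial_{z'}F]+\varphi'(F)\,\partial_z\partial_{z'}F.$$

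On $\mathcal B$ this is bounded by $M_1^2+M_2$. By (A.3), its oscillation on $\mathcal B$ is at most $CZ$, where $Z=\Phi(M_1)+M_1M_2+M_3$. Lemmas A.2 and A.3 show that $n\mathbb EZ$ is bounded by the right side of the lemma.

The cell $x$ in (A.4) is a uniform cell of the uniform matrix $\Pi'$. Hence $\mathbb E\sum_z\Pi_z\partial_z\Psi(\Pi)=n\mathbb E\partial_x\Psi(\Pi')$. By (A.5), $\mathbb E\partial_x\Psi(\Pi)=0$. Taylor's formula then gives

$$n\mathbb E\partial_x\Psi(\Pi')=n\mathbb E\,\partial_x(\partial_x+\partial_y-\partial_u-\partial_v)\Psi(\Pi)+O(n\mathbb EZ).$$

The term with $\partial_x^2$ equals $n^{-1}\mathbb E\sum_z\partial_z^2\Psi(\Pi)$. Given $(\pi,i)$, the cell $u$ is fixed and $x$ is uniform on a row. Given $(\pi,i')$, the cell $v$ is fixed and $x$ is uniform on a column. So the terms with $u$ and $v$ vanish by (A.5).

For the remaining term, let $\pi''=\pi\circ(i'\,i'')$, with matrix $\Pi''\in\mathcal B$. Since $(i,i',\pi'')$ has the law of $(i,i',\pi)$,

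$$\mathbb E\partial_x\partial_y\Psi(\Pi)=\mathbb E\,\partial_{(i,\pi(i''))}\partial_{(i',\pi''(i))}\Psi(\Pi'').$$

Unless $i\in\{i',i''\}$, we have $\pi''(i)=\pi(i)$. Replacing $\pi''$ and $\Pi''$ by $\pi$ and $\Pi$ on the right therefore costs at most

$$C\mathbb EZ+2\mathbb E\big[(M_1^2+M_2)\mathbf 1\{i\in\{i',i''\}\}\big]\le C\mathbb EZ+C(\sigma+\sigma^2)/n^2 .$$

After the replacement, averaging over $i''$ gives zero by (A.5). ∎

Now let $F$ be normalized, so that $\sigma\asymp1$. We use the usual Gaussian interpolation. For $0<t<1$, put $F^t(\xi)=F(\sqrt t\,\xi+\sqrt{1-t}\,G)$ and $\Psi^t=\varphi\circ F^t$, with $G$ independent of $\Pi$. Gaussian integration by parts gives

$$2t\,\frac d{dt}\mathbb E\Psi^t(\Pi)=\mathbb E\sum_z\Big\{\Pi_z\partial_z\Psi^t(\Pi)-\frac1n\partial_z^2\Psi^t(\Pi)\Big\}.$$

Given $G$, we have $F^t=\sum_{s=0}^dF_{g_s}$ with the $\mathcal U$-centered kernels

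$$g_s(z)=\sum_{r\ge s}\binom rs t^{s/2}(1-t)^{(r-s)/2}F_{h_{r,z}}(G),\qquad z\in\mathcal C^s .$$

For $s\ge1$ and $z\in\mathcal C^j$ with $0\le j\le s$, we have $\mathbb E\|g_{s,z}\|^2\le Ct\sum_{r\ge s}\|h_{r,z}\|^2$. Since $\Phi$ is the minimum of $u^2$ and $u^3$, hypercontractivity yields

$$\mathbb E\Phi(\|g_{s,z}\|)\le Ct\sum_{r\ge s}\Phi(\|h_{r,z}\|).$$

Apply Lemma A.4 conditionally on $G$. It gives $|\frac d{dt}\mathbb E\Psi^t(\Pi)|\le C\{\Lambda+(nt)^{-1/2}\}$, and integration over $t$ gives the bound $C(\Lambda+n^{-1/2})$.

Some $r$ has $\|h_r\|^2\ge c$. As $\mu(\mathcal C)=n$, the cells with $\|h_{r,z}\|^2>c/(2n)$ carry at least half of $\|h_r\|^2$. Thus $\Lambda\ge c'n^{-1/2}$, and the first claim follows.

For $q=1$, we have $\operatorname{var}F(G)=\sum_rr!\|h_r\|^2\asymp1$. By Carbery and Wright (2001), a Gaussian polynomial of degree at most $d$ and unit variance gives mass at most $C\delta^{1/d}$ to any interval of length $\delta$. Smoothing an indicator at scale $\delta\le1$ bounds the Kolmogorov distance by $C(\Lambda\delta^{-3}+\delta^{1/d})$. Take $\delta=\min(1,\Lambda^{d/(3d+1)})$. ∎

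### A.5. Proof of Theorem 2.2: sufficiency

Every line has $\mu$-mass one, so (L) with $j=1$ implies $\rho\to0$. By Theorem 2.1, it remains to show that $F(G)\to^dN(0,1)$.

We use the theorems of Nualart and Peccati (2005) and Peccati and Tudor (2005). They state that multiple Wiener integrals of fixed distinct orders, with convergent variances, are jointly asymptotically normal if all nontrivial contractions of their kernels vanish in norm. Here $F_{h_r}(G)$ is such an integral, and its contraction of order $j$ has norm at most $\|h_r\|_{(j)}\|h_r\|\to0$. Since $\operatorname{var}F(G)\to1$, the claim follows by passing to subsequences. ∎

### A.6. Proof of Theorem 2.2: necessity

Assume (i). The idea is that a failure of (L) produces jumps of fixed size in many different rows and columns. These jumps can be aligned often enough to contradict the Gaussian tail. There are five steps.

**Step 1: Reduction to a Rademacher chaos.** Say that a sequence $Y_n$ has property (SG) if, for some $c>0$,

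$$\limsup_n\mathbb E(|Y_n|-K)_+^2\le c^{-1}e^{-cK^2}\qquad\text{for all }K\ge0.$$

This property is preserved by fixed linear combinations and by $L^2$-null perturbations. By Jensen's inequality, it is also preserved by measure-preserving Markov operators. The sequence $F(\Pi)$ has (SG), because convergence to $N(0,1)$ with unit variance makes its squares uniformly integrable.

By Lemma A.1 and Proposition 2.1, $e^{sL}F=\sum_re^{-rs}F_{h_r}+O_{L^2}(n^{-1})$ for $s=0,\dots,d-1$. Inverting this Vandermonde system shows that each $F_{h_r}(\Pi)$ has (SG). Fix $r$ and write $h=h_r$.

A *block* is an admissible pair $w=((i,k),(i',k'))$, and $(i,k)$ is its *anchor*. Put $E_w=e_{(i,k)}+e_{(i',k')}-e_{(i,k')}-e_{(i',k)}$. Blocks are *disjoint* if they share no line. Let $N=\lfloor n/2\rfloor$, and let $\nu$ be the uniform measure on blocks with total mass $N$.

Let $W_1,\dots,W_N$ be a uniform sequence of disjoint blocks. For fixed $s$, any $s$ of them are distributed as independent draws from $\nu/N$ conditioned on disjointness. That event has probability $1-O(1/n)$. We use this fact in all the moment computations below.

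Let $z_1,\dots,z_N$ be independent Rademacher variables, independent of the blocks. Form a permutation matrix $\Pi(z)$ from the two cells of $W_a$ if $z_a=1$, and from the two opposite corners if $z_a=-1$. Add the leftover cell when $n$ is odd. Then $\Pi(z)$ is uniform, and $\Pi(z)=\Pi_0+\frac12\sum_az_aE_{W_a}$ with $\Pi_0$ free of $z$.

For disjoint blocks define

$$f(w_1,\dots,w_r)=\sum_{x\in\mathcal C^r}h(x)\prod_{l=1}^r(E_{w_l})_{x_l},$$

and set $f=0$ otherwise. The degree-$r$ part of $F_h(\Pi(z))$ is $2^{-r}Q$, where

$$Q=\sum_{a_1,\dots,a_r\text{ distinct}}f(W_{a_1},\dots,W_{a_r})\,z_{a_1}\cdots z_{a_r}.$$

Hence $Q$ has (SG).

Norms of $f$ and of its sections $f_w$ are taken with respect to $\nu$. Each of the $4^r$ terms of $f$ evaluates $h$ at one corner of each block, and each corner is a uniform cell. Given that corner, the other row and column of the block are uniform among the remaining ones. Therefore, for every line $\ell$,

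$$\|f\|\le C,\qquad\int f^2\,\mathbf 1\{w_1\text{ meets }\ell\}\,d\nu^r\le C(\rho+n^{-1}).\tag{A.6}$$

**Step 2: Very large sections are negligible.** Let $V=\sum_af(W_a)^2$, summed over $r$-tuples of distinct indices, so that $\mathbb E_zQ^2=r!\,V$. Hypercontractivity and the Paley–Zygmund inequality give $P_z(Q^2\ge V/4)\ge c$. Thus

$$\mathbb E[V\mathbf 1\{V\ge16K^2\}]\le C\,\mathbb E(|Q|-K)_+^2.$$

For a $j$-tuple $a$ of distinct indices, let $V_a=\sum_{a'}f(W_a,W_{a'})^2$, where $a'$ runs over $(r-j)$-tuples of further distinct indices. Then $\sum_aV_a=V$ and, uniformly,

$$\mathbb E[V_a\mid W_a]=(1+o(1))\|f_{W_a}\|^2.\tag{A.7}$$

The function $t\mapsto(t-K^2)_+$ is convex and superadditive on $[0,\infty)$. For large $n$, it follows that

$$\int(\tfrac12\|f_w\|^2-K^2)_+\,\nu^j(dw)\le2\sum_a\mathbb E(V_a-K^2)_+\le2\,\mathbb E(V-K^2)_+ .$$

Together with (SG), this gives, for $1\le j\le r$,

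$$\lim_{K\to\infty}\limsup_n\int\|f_w\|^2\mathbf 1\{\|f_w\|>K\}\,\nu^j(dw)=0.\tag{A.8}$$

**Step 3: The Lindeberg condition for $f$.** Suppose that, for some $j$, some $\varepsilon,\delta_0>0$ and along a subsequence,

$$\int\|f_w\|^2\mathbf 1\{\|f_w\|>2\varepsilon\}\,\nu^j(dw)\ge\delta_0 .$$

Take $K\ge\sup_n\|f\|$. Let $\tilde f(w)=f(w)$ if $\|f_{w_U}\|\le K$ for every $U\subset[r]$, and let $\tilde f(w)=0$ otherwise. Every section of $\tilde f$ has norm at most $K$. By (A.8), we can fix $K$ so that $\|f-\tilde f\|^2\le\delta_0/6$ for large $n$.

Let $\mathcal A$ be the set of $j$-tuples $w$ of blocks with $\|\tilde f_w\|>\varepsilon$. It has three properties.

(a) $\nu^j(\mathcal A)\ge\delta:=\delta_0/(2K^2)$. Indeed, $\|f_w\|^2=\|\tilde f_w\|^2+\|(f-\tilde f)_w\|^2$. If $w\notin\mathcal A$ and $\|f_w\|>2\varepsilon$, then $\|f_w\|^2\le\frac43\|(f-\tilde f)_w\|^2$. Hence $\int_{\mathcal A}\|\tilde f_w\|^2d\nu^j\ge\delta_0/2$.

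(b) Every section of $\mathcal A$ obtained by fixing some of its coordinates, including $\mathcal A$ itself, has measure at most $K^2/\varepsilon^2$. This is Markov's inequality.

(c) The part of $\mathcal A$ that meets a given line has measure $o(1)$, uniformly in the line. This follows from (A.6) and $\rho\to0$.

For the rest of this step, constants may depend on $\varepsilon,\delta,K$ and on the constant in (SG). They do not depend on the integer $m$ introduced next, which is fixed while $n\to\infty$.

Fix disjoint $j$-tuples of distinct indices $S_1,\dots,S_m$, with union $S$. Let $\mathcal E$ be the event that $W_{S_g}\in\mathcal A$ for all $g$, and let $\mathbb E^*$ denote expectation given $\mathcal E$. By (a) and (c),

$$P(\mathcal E)=(1+o(1))\{\nu^j(\mathcal A)/N^j\}^m .$$

We bound $\mathbb E^*\mathbb E_z\max_{z_S}|Q|$ from both sides, where the maximum is over the coordinates in $S$.

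*Lower bound.* Let $\tilde V_g=\sum_{a'}\tilde f(W_{S_g},W_{a'})^2$, summed over $(r-j)$-tuples of distinct indices outside $S$. By (a) and (c), requiring the other $m-1$ tuples to avoid a bounded number of lines removes only a fraction $o(1)$ of $\mathcal A^{m-1}$. Consequently,

$$\mathbb E^*\tilde V_g=\frac{1+o(1)}{\nu^j(\mathcal A)}\int_{\mathcal A}\|\tilde f_w\|^2\,d\nu^j\ge(1-o(1))\varepsilon^2 .$$

To bound $\mathbb E^*\tilde V_g^2$, expand the square and classify the pairs $(a',a'')$ by their overlap. The number of classes depends only on $r$. In each class, integrate first over the blocks that occur only in $a''$, and then over those of $a'$. Each integration gives at most $K^2$, so $\mathbb E^*\tilde V_g^2\le C$. Hölder's inequality yields $\mathbb E^*\tilde V_g^{1/2}\ge c$.

Regard $Q$ as a polynomial in the coordinates in $S$. Let $Q_j$ be its degree-$j$ part, and let $Y_g$ be the coefficient of $\prod_{a\in S_g}z_a$. Choose the coordinates in $S$ uniformly subject to $\prod_{a\in S_g}z_a=\operatorname{sign}Y_g$ for every $g$, with $\operatorname{sign}0=1$. The only monomials of degree $j$ with nonzero mean are those indexed by the $S_g$. So the mean of $Q_j$ is $\sum_g|Y_g|$, and

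$$\sum_g|Y_g|\le\max_{z_S}|Q_j|\le C\max_{z_S}|Q|.$$

Hypercontractivity gives $\mathbb E_z|Y_g|\ge c(\mathbb E_zY_g^2)^{1/2}\ge c\tilde V_g^{1/2}$. Therefore, for some $c_1>0$ and all large $n$,

$$\mathbb E^*\mathbb E_z\max_{z_S}|Q|\ge c_1m.\tag{A.9}$$

*Upper bound.* Put $K_0=c_1m/2$ and $J=\mathbb E_z(|Q|-K_0)_+$. Then $\mathbb E_z\max_{z_S}|Q|\le K_0+2^{jm}J$.

Let $X$ count the choices of $(S_1,\dots,S_m)$ for which $\mathcal E$ occurs. Since $J$ is a symmetric function of the exchangeable blocks,

$$\mathbb E^*J=\frac{\mathbb E[XJ]}{\mathbb EX}\le\frac{\|X\|_2\,\|(|Q|-K_0)_+\|_2}{\mathbb EX}.$$

Here $\mathbb EX\ge(1-o(1))\delta^m$. Also $X\le X_1^m$, where $X_1$ counts the $j$-tuples $a$ with $W_a\in\mathcal A$.

Expand $X_1^{2m}$ and classify its $2jm$ indices by their equalities. There are at most $(2jm)^{2jm}$ classes. In each class, integrate the tuples from last to first, each over the blocks that do not occur earlier. By (b), the class contributes at most $(1+o(1))(K/\varepsilon)^{4m}$.

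Combining these estimates with (A.9) and (SG), and letting $n\to\infty$, we obtain

$$c_1m/2\le(Cm)^{jm}e^{-cm^2}.$$

This is false for large $m$. We conclude that, for all $\varepsilon>0$ and $1\le j\le r$,

$$\int\|f_w\|^2\mathbf 1\{\|f_w\|>\varepsilon\}\,\nu^j(dw)\to0.\tag{A.10}$$

**Step 4: From $f$ to $h$.** For admissible $x\in\mathcal C^r$, let $\bar h(x)$ be the conditional mean of $f(W_1,\dots,W_r)$ given that the anchors are $x$. Set $\bar h=0$ elsewhere.

One term of $f$ equals $h(x)$. Each other term is averaged over at least one row or column outside those of $x$. By (A.1), its conditional mean is bounded by $Cn^{-1}\sum_\tau|h(x^\tau)|$. Hence $\|\bar h-h\|\le C/n$.

Let $a=(1,\dots,j)$, and let $\mathcal X_a$ be the tuple of anchors of $W_a$. For admissible $x\in\mathcal C^j$, Jensen's inequality and (A.7) give

$$\|\bar h_x\|^2\le C\,\mathbb E[V_a\mid\mathcal X_a=x]\le C\,\mathbb E\big[\|f_{W_a}\|^2\mid\mathcal X_a=x\big].$$

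By Jensen's inequality again and (A.10), for every $\varepsilon>0$,

$$\int(\|\bar h_x\|^2-\varepsilon)_+\,\mu^j(dx)\le C\int(C\|f_w\|^2-\varepsilon)_+\,\nu^j(dw)\to0 .$$

Finally,

$$(\|h_x\|^2-2\varepsilon)_+\le2(\|\bar h_x\|^2-\varepsilon)_++2\|(\bar h-h)_x\|^2,$$

and $t\mathbf 1\{t>4\varepsilon\}\le2(t-2\varepsilon)_+$. This proves (L).

**Step 5: The spectral condition.** By (L) and Theorem 2.1, $F(G)\to^dN(0,1)$. By hypercontractivity, all its moments converge as well.

We use the following case of Theorem 1.3 of Adamczak and Wolff (2015), which builds on Latała (2006). Let $P$ be a polynomial of degree at most $d$ in a standard Gaussian vector. Arrange the tensor of its expected $r$th derivatives as a matrix by splitting its indices into two nonempty groups. Then, for $p\ge2$, $\|P-\mathbb EP\|_p$ is at least $c_d\,p$ times the operator norm of that matrix.

For $F(G)$, viewed as a polynomial in $\sqrt n\,G$, the tensor is $r!\,n^{-r/2}h_r$. Thus

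$$\limsup_n\|h_r\|_{(j)}\le\frac Cp\,\|N(0,1)\|_p\le\frac C{\sqrt p}\qquad\text{for every }p\ge2 .$$

Letting $p\to\infty$ gives (S). ∎
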